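\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Div}{div}

\title{Sharp Nonlocal-to-Local Convergence of the Cahn-Hilliard Equation and Convergence of its Operator on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the operator of the nonlocal Cahn-Hilliard equation converges strongly in $L^p$, $1\le p<\infty$, to the negative Laplacian on every open set and for every family of radial mollifiers. The convergence holds for exactly those functions in $W^{2,p}(\R^n)$ which satisfy the Neumann condition weakly. On bounded $C^{1,1}$-domains, we then show that the solutions of the nonlocal Cahn-Hilliard equation converge at a rate given by the first moment of the mollifier. This improves the known rate $\sqrt\eps$ to $\eps$ and needs no regularity assumption on the limit beyond finite initial energy. If the domain is also convex, we prove a matching lower bound.
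\end{abstract}

{\small\noindent\textbf{Key words:} Cahn-Hilliard equation, nonlocal operators, nonlocal-to-local convergence, optimal rates\\
\textbf{AMS-Classification:} 35B40, 35K55, 35R09, 45K05}

\section{Introduction}\label{sec:intro}

Phase separation in a binary mixture is classically described by the Cahn-Hilliard equation \cite{CH}. After scaling the mobility to one, it takes the form
\begin{equation}\label{CH}
\partial_tc=\Delta\mu,\quad \mu=-\Delta c+f'(c)\quad\text{in }\Omega_T,\qquad
\partial_\nn c=\partial_\nn\mu=0\quad\text{on }(0,T)\times\partial\Omega,
\end{equation}
with $c|_{t=0}=c_0$. The unknowns are the concentration $c$ and the chemical potential $\mu$, and $\Omega_T:=(0,T)\times\Omega$ with $\Omega\subset\R^n$, $n\ge2$. We admit all potentials
\begin{equation}\label{pot}
f(s)=F(s)-\tfrac\alpha2s^2,\qquad \alpha\ge0,\quad F:\R\to(-\infty,\infty]\text{ proper, convex, lower semicontinuous},
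\end{equation}
and read $F'$ as the subdifferential $\partial F$. This covers the quartic, the logarithmic and the double-obstacle potential.

A nonlocal model of the same process goes back to Giacomin and Lebowitz \cite{GL}. We consider it in the form
\begin{equation}\label{NLCH}
\partial_tc=\Delta\mu,\quad \mu=\Le c+f'(c)\quad\text{in }\Omega_T,\qquad
\partial_\nn\mu=0\quad\text{on }(0,T)\times\partial\Omega,
\end{equation}
with $c|_{t=0}=c_{0,\eps}$, where
\begin{equation}\label{defL}
\Le c(x):=\lim_{\eta\searrow0}\int_{\Omega\setminus B_\eta(x)}J_\eps(x-y)\big(c(x)-c(y)\big)\dd y,\qquad J_\eps(z):=\frac{\rho_\eps(z)}{|z|^2}.
\end{equation}
The limit is taken in $L^p(\Omega)$. Our only assumptions on the kernel are that $\rho_\eps\in L^1(\R^n)$ is non-negative and radial and that
\begin{equation}\label{kernel}
\int_{\R^n}\rho_\eps\dd z=2n,\qquad
\ell_\eps:=\frac1{2n}\int_{\R^n}\rho_\eps(z)\min\{|z|,1\}\dd z\to0\quad\text{as }\eps\searrow0.
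\end{equation}
The second condition just says that the mass of $\rho_\eps$ concentrates at the origin. For dilations $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$ of a profile with finite first moment, $\ell_\eps$ is comparable to $\eps$. If $\rho_\eps$ is a multiple of $|z|^{2-n-2s}\mathbf 1_{B_R}(z)$ with $s=1-\eps$ and $R>\operatorname{diam}\Omega$, then $\Le$ is a multiple of the regional fractional Laplacian and $\ell_\eps$ is comparable to $1-s$.

\medskip
The aim of this paper is to determine when $\Le$ converges strongly to $-\Delta$, and how fast the solutions of \eqref{NLCH} approach those of \eqref{CH}.

The convergence of the underlying energies is due to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce}. On this basis, convergence of solutions without a rate was obtained in \cite{MRST,DRST} on the torus, in \cite{DST1,DST2} for Neumann conditions and in \cite{AT} for singular anisotropic kernels.

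Our starting point is the work of Abels and Hurm \cite{AH}. For radial $W^{1,1}$-kernels obtained by dilating a compactly supported profile, they proved $\Le c\to-\Delta c$ in $L^2(\Omega)$ if $\Omega$ is a bounded $C^2$-domain, $n\in\{2,3\}$, $c\in H^2(\Omega)$ and $\partial_\nn c=0$. For $C^3$-domains and $c\in H^3(\Omega)$ they found the rate $\sqrt\eps$, which is optimal for the operator. They deduced the same rate for the solutions, provided that the local solution lies in $L^2(0,T;H^3(\Omega))$. This method was applied to a two-phase flow in \cite{HKP}. Abels, Hurm and Knopf \cite{AHK} extended the operator result to $L^p$, with rate $\eps^{1/p}$ on $W^{3,p}(\Omega)$. They treat domains with sufficiently smooth compact boundary and dilations of a possibly singular and anisotropic profile $\rho\in C^1(\R^n\setminus\{0\})$, subject to pointwise bounds on $\rho$ and $\nabla\rho$ and to a cancellation condition.

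Rates of first order are known for related models. Balzarotti and Fanizza \cite{BF} obtained the rate $1-s$ for the fractional Cahn-Hilliard equation with an exterior Neumann condition, again for limits in $L^2(0,T;H^3(\Omega))$. For the linear Poisson equation, Shi and Sun \cite{SS} proved first order convergence of the point integral method with regular kernels and data. Han, Scott and Tian \cite{HST} obtained rates under Sobolev regularity for linear problems with exterior Dirichlet data or with a horizon that vanishes at the boundary.

\medskip
We improve on \cite{AH,AHK} as follows.
\begin{enumerate}
\item The convergence $\Le c\to-\Delta c$ in $L^p(\Omega)$ holds on \emph{every open set} and for \emph{every} family \eqref{kernel}, whenever $c\in W^{2,p}(\R^n)$ satisfies the Neumann condition weakly (Theorem \ref{thm:main}). The rate $\ell_\eps^{1/p}$ holds on Lipschitz domains, and any number of derivatives above $2+\frac1p$ suffices for it (Corollary \ref{cor:lip}). Among dilations of even profiles, the radial ones and their linear images are the only ones for which the convergence is true, and the kernels of \cite{AHK} are of this kind (Proposition \ref{prop:rigid}).
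\item On bounded $C^{1,1}$-domains, the solutions of \eqref{NLCH} converge at rate $\ell_\eps$, that is, $\eps$ in place of $\sqrt\eps$. The $H^3$-assumption is removed (Theorem \ref{thm:CH}). On arbitrary bounded convex domains we obtain the rate $\sqrt{\ell_\eps}$, which we do not claim to be optimal.
\item On convex $C^{1,1}$-domains, the rate $\ell_\eps$ is optimal for every family \eqref{kernel} (Theorem \ref{thm:lower} and Corollary \ref{cor:lower}).
\end{enumerate}

Unlike \cite{AH,AHK}, we do not reduce to curved half-spaces. We write $\Le$ as an average of operators acting on single spheres and expand $c$ about the point of integration. Gauss' theorem and the Neumann condition then turn the singular first order term into a mean value of $\Delta c$. An integration by parts of this type also underlies the point integral method \cite{LSS,SS}. For the solutions we follow the $H^{-1}$-energy argument of \cite{AH}. The gain comes from measuring $\Le c+\Delta c$ in the dual of the nonlocal energy space, where it is of order $\ell_\eps$ already for $c\in H^2(\Omega)$ (Theorem \ref{thm:dual}).

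\medskip
The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and provides estimates in boundary strips and a smoothing lemma. Section \ref{sec:sphere} treats the spherical operators. The main results on $\Le$ are stated and proved in Section \ref{sec:main}. Section \ref{sec:CH} applies them to the Cahn-Hilliard and Allen-Cahn equations.

\section{Preliminaries}\label{sec:prelim}

For an open set $\Omega\subset\R^n$ we put
\[
\chi:=\mathbf 1_\Omega,\qquad d(x):=\operatorname{dist}(x,\R^n\setminus\Omega),\qquad \Gamma_r:=\{x\in\Omega:d(x)\le r\}.
\]
Domains are connected. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $v_\Omega$ for the mean value, and $\delta_zv:=v(\cdot+z)-v$. Matrices carry the Frobenius norm. Constants $C,\kappa>0$ never depend on $\eps$. If $\partial\Omega$ is compact and Lipschitz, Sobolev functions on $\Omega$ are extended to $\R^n$ with comparable norm whenever needed, cf.\ \cite[Section 1.4.3]{Gr}.

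Let $\mathrm d\omega$ be the normalized surface measure on $\Sp:=\Sp^{n-1}$, so that $n\int_\Sp\omega\otimes\omega\dd\omega=\mathrm{Id}$. Polar coordinates give a probability measure $\pi_\eps$ on $(0,\infty)$ with
\[
\int_{\R^n}\rho_\eps(z)g(z)\dd z=2n\int_0^\infty\!\!\int_\Sp g(r\omega)\dd\omega\dd\pi_\eps(r).
\]
By \eqref{kernel}, $\int g\dd\pi_\eps\to0$ for every bounded Borel function $g$ on $(0,\infty)$ with $g(0+)=0$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_0^\infty\min\{r,1\}^\gamma\dd\pi_\eps(r)\le\ell_\eps^\gamma\quad\text{for }0<\gamma\le1,\text{ with equality for }\gamma=1.
\end{equation}

The nonlocal energy space is $X_\eps:=\{v\in L^2(\Omega):a_\eps(v,v)<\infty\}$, where
\[
a_\eps(u,v):=\frac12\int_\Omega\int_\Omega J_\eps(x-y)\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\dd y\dd x.
\]
It is a Hilbert space with inner product $(\cdot,\cdot)+a_\eps$. We also set $X_0:=H^1(\Omega)$, $a_0(u,v):=\int_\Omega\nabla u\cdot\nabla v\dd x$ and $\ell_0:=0$. For $\eps>0$ and $u,v\in X_\eps$,
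\begin{equation}\label{br}
a_\eps(u,v)=\int_0^\infty b_r(u,v)\dd\pi_\eps(r),\qquad
b_r(u,v):=\frac n{r^2}\int_\Sp\int_\Omega\chi(x+r\omega)\,\delta_{r\omega}u\,\delta_{r\omega}v\dd x\dd\omega.
\end{equation}
Since $\|\delta_zu\|_{L^p(\R^n)}\le|z|\,\|\nabla u\|_{L^p(\R^n)}$, we have
\begin{equation}\label{brbound}
|b_r(u,v)|\le n\|\nabla u\|_{L^p(\R^n)}\|\nabla v\|_{L^{p'}(\R^n)}\quad\text{for }u\in W^{1,p}(\R^n),\ v\in W^{1,p'}(\R^n).
\end{equation}
In particular, $H^1(\Omega)\subset X_\eps$ on bounded Lipschitz domains.

On such domains, let $H_*:=\{u\in H^1(\Omega)':\langle u,1\rangle=0\}$ and let $\mathcal N:H_*\to\{v\in H^1(\Omega):v_\Omega=0\}$ be the inverse of the negative Neumann Laplacian. We equip $H_*$ with the inner product $(u,v)_*:=\langle u,\mathcal Nv\rangle$ and the norm $\|u\|_*=\|\nabla\mathcal Nu\|$.

We begin with a standard estimate.

\begin{lemma}\label{lem:strip}
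Let $\partial\Omega$ be compact and Lipschitz, $1\le p<\infty$ and $0<s\le1$, where $s=1$ or $sp\ne1$. Put $\gamma:=\min\{s,\frac1p\}$. Then, for all $w\in W^{s,p}(\R^n)$ and $r>0$,
\[
\sup_{|z|\le r}\|\delta_zw\|_{L^p(\R^n)}+\|w\|_{L^p(\Gamma_r)}\le C\min\{r,1\}^\gamma\|w\|_{W^{s,p}(\R^n)}.
\]
\end{lemma}

\begin{proof}
Only small $r$ matter. The first term is at most $Cr^s\|w\|_{W^{s,p}(\R^n)}$. The set $\Gamma_r$ is covered by finitely many fixed cylinders. In each of them, after a rotation, it meets every line in direction $e_n$ within an interval $I$ of length at most $Cr$. Let $\frac1q=\frac1p-\gamma$. H\"older's inequality and $W^{s,p}(\R)\hookrightarrow L^q(\R)$ give $\|w(x',\cdot)\|_{L^p(I)}\le Cr^\gamma\|w(x',\cdot)\|_{W^{s,p}(\R)}$. Now take the $L^p$-norm in $x'$ and use $W^{s,p}(\R^n)\hookrightarrow L^p(\R^{n-1};W^{s,p}(\R))$.
\end{proof}

The effect of the boundary will be expressed by the function
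\[
h_r(x):=\frac{|B_r(x)\setminus\Omega|}{|B_r|},\qquad x\in\Omega,
\]
which satisfies $0\le h_r\le\mathbf 1_{\Gamma_r}$. For a bounded Lipschitz domain we set
\begin{equation}\label{theta}
\theta:=1\quad\text{if $\Omega$ is of class $C^{1,1}$},\qquad\theta:=\tfrac12\quad\text{otherwise}.
\end{equation}

\begin{lemma}\label{lem:tang}
Let $\Omega$ be a bounded Lipschitz domain, $v\in H^1(\Omega)$ and $V\in H^1(\Omega)^n$ with $V\cdot\nn=0$ on $\partial\Omega$. Then, for all $r>0$,
\[
\Big|\int_\Omega h_r\,V\cdot\nabla v\dd x\Big|\le Cr^\theta\|V\|_{H^1(\Omega)}\|\nabla v\|.
\]
\end{lemma}

\begin{proof}
For $\theta=\frac12$, the left-hand side is at most $\|V\|_{L^2(\Gamma_r)}\|\nabla v\|$, and Lemma \ref{lem:strip} applies.

Let $\Omega$ be of class $C^{1,1}$. Then $\Omega$ satisfies uniform interior and exterior ball conditions. Moreover, there are $r_0>0$ and a Lipschitz field $N$ on $\overline\Omega$ with $N=\nabla d$ on $\Gamma_{r_0}$ and $N=-\nn$ on $\partial\Omega$, cf.\ \cite[Chapter 7]{DZ}. We may assume $r\le r_0$ and, by density, $v\in C^\infty(\overline\Omega)$.

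First, we show
\begin{equation}\label{layer}
\Big|\int_{\Gamma_\tau}V\cdot\nabla v\dd x\Big|\le C\tau\|V\|_{H^1(\Omega)}\|\nabla v\|\qquad\text{for }0<\tau\le r_0.
\end{equation}
Let $W:=(V\cdot\nabla v)N-(N\cdot\nabla v)V$. The matrix $(N_iV_j-V_iN_j)_{i,j}$ is antisymmetric, so the second derivatives of $v$ cancel in
\[
\Div W=\sum_{i,j}\partial_i(N_iV_j-V_iN_j)\,\partial_jv.
\]
Hence $\|\Div W\|_{L^1(\Omega)}\le C\|V\|_{H^1(\Omega)}\|\nabla v\|$. The function $\psi:=\min\{d,\tau\}$ vanishes on $\partial\Omega$, and $\nabla\psi=\mathbf 1_{\Gamma_\tau}N$ almost everywhere. Since $|N|=1$ on $\Gamma_\tau$, integrating $\nabla\psi\cdot W$ by parts gives
\[
\int_{\Gamma_\tau}V\cdot\nabla v\dd x=\int_{\Gamma_\tau}(N\cdot V)(N\cdot\nabla v)\dd x-\int_\Omega\psi\Div W\dd x.
\]
Here $0\le\psi\le\tau$. As $N\cdot V\in H^1_0(\Omega)$, Hardy's inequality yields $\|N\cdot V\|_{L^2(\Gamma_\tau)}\le\tau\|d^{-1}N\cdot V\|\le C\tau\|V\|_{H^1(\Omega)}$. This proves \eqref{layer}.

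Next, let $x\in\Gamma_r$ and let $x_0$ be a nearest boundary point. By the ball conditions, inside $B_{2r}(x_0)$ the set $\Omega$ differs from its tangent half-space at $x_0$ only within distance $Cr^2$ of the tangent plane. The proportion of $B_r(x)$ outside this half-space is
\[
\tilde h_r(x):=\frac{|\{z\in B_1:rz_n\ge d(x)\}|}{|B_1|}=\frac1{|B_1|}\int_{B_1\cap\{z_n>0\}}\mathbf 1_{\Gamma_{rz_n}}(x)\dd z.
\]
Therefore $|h_r-\tilde h_r|\le Cr$ on $\Gamma_r$, and both functions vanish on $\Omega\setminus\Gamma_r$. The assertion follows for $\tilde h_r$ from \eqref{layer} and Fubini's theorem, and for $h_r-\tilde h_r$ from the Cauchy-Schwarz inequality.
\end{proof}

The next lemma quantifies the compactness theorems of \cite{BBM,Ponce}. For kernels which are regular and non-degenerate on a ball, smoothing estimates of this kind are known, see e.g.\ \cite{SS}. To treat arbitrary kernels, we use only one sphere. This requires $n\ge2$.

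\begin{lemma}\label{lem:smooth}
Let $\Omega$ be a bounded Lipschitz domain. There are $\ell^*,C>0$, depending only on $\Omega$, with the following property. If $\ell_\eps\le\ell^*$, then for every $v\in X_\eps$ there is $w\in H^1(\Omega)$ with
\begin{equation}\label{smooth}
\|\nabla w\|\le Ca_\eps(v,v)^{1/2},\qquad\|v-w\|\le C\ell_\eps\,a_\eps(v,v)^{1/2}.
\end{equation}
If in addition $v_\Omega=0$, then
\begin{equation}\label{interp}
\|v\|^2\le C\big(\ell_\eps\|v\|+\|v\|_*\big)\,a_\eps(v,v)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{interp} follows from \eqref{smooth}, since $\|v\|^2=(v,v-w)+(v,w)\le\|v\|\|v-w\|+\|v\|_*\|\nabla w\|$. For $\eps=0$ we take $w=v$. So let $\eps>0$, and extend $v$ by zero.

By the uniform cone property, there are $r_0>0$, finitely many open sets $U_j$ covering $\overline\Omega$ and non-empty open sets $\Sigma_j\subset\Sp$ such that
\begin{equation}\label{cone}
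x+r\omega\in\Omega,\quad x+r\omega+r\omega'\in\Omega\qquad\text{for }x\in\Omega\cap U_j,\ \ \omega,\omega'\in\Sigma_j,\ \ 0<r\le r_0.
\end{equation}
The map $\Sigma_j\times\Sigma_j\to\R^n$, $(\omega,\omega')\mapsto\omega+\omega'$, is a submersion wherever $\omega'\ne\pm\omega$, because then $\omega^\perp+\omega'^\perp=\R^n$. Near such a point it is a projection in suitable coordinates. Hence there is a ball $B^j\subset\R^n$ with
\begin{equation}\label{subm}
\int_{B^j}g(z)\dd z\le C\int_{\Sigma_j}\int_{\Sigma_j}g(\omega+\omega')\dd\omega\dd\omega'\qquad\text{for all Borel functions }g\ge0.
\end{equation}

Let $\ell^*:=\min\{\frac14,\frac{r_0}2\}$. Markov's inequality gives $\pi_\eps((0,2\ell_\eps])\ge\frac12$. By \eqref{br}, we can therefore fix $r\in(0,2\ell_\eps]$ with $b_r(v,v)\le2a_\eps(v,v)$. We have $\delta_{r(\omega+\omega')}v(x)=\delta_{r\omega}v(x)+\delta_{r\omega'}v(x+r\omega)$, so \eqref{cone} and \eqref{subm} imply
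\begin{equation}\label{ballest}
\int_{B^j}\int_{\Omega\cap U_j}|\delta_{rz}v|^2\dd x\dd z\le Cr^2b_r(v,v)\le Cr^2a_\eps(v,v).
\end{equation}
Fix $\zeta_j\in C_c^\infty(B^j)$ with integral one, and let $w_j(x):=\int\zeta_j(z)v(x+rz)\dd z$. Then
\[
w_j-v=\int_{B^j}\zeta_j(z)\,\delta_{rz}v\dd z,\qquad\nabla w_j=-\frac1r\int_{B^j}\nabla\zeta_j(z)\,\delta_{rz}v\dd z.
\]
By \eqref{ballest}, both $r^{-1}(w_j-v)$ and $\nabla w_j$ are bounded in $L^2(\Omega\cap U_j)$ by $Ca_\eps(v,v)^{1/2}$. Let $(\varphi_j)$ be a smooth partition of unity on $\overline\Omega$ subordinate to $(U_j)$, and put $w:=\sum_j\varphi_jw_j$. In $\Omega$,
\[
w-v=\sum_j\varphi_j(w_j-v),\qquad\nabla w=\sum_j\big(\varphi_j\nabla w_j+(w_j-v)\nabla\varphi_j\big).
\]
As $r\le2\ell_\eps\le1$, this gives \eqref{smooth}.
\end{proof}

\section{Convergence of the Spherical to the Local Operator}\label{sec:sphere}

In this section, interactions take place at one fixed distance $r>0$. For $c\in L^p(\Omega)$ we define
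\[
\mathcal S_rc(x):=-\frac{2n}{r^2}\int_\Sp\chi(x+r\omega)\,\delta_{r\omega}c(x)\dd\omega,\qquad x\in\Omega.
\]
Polar coordinates and the substitution $(x,\omega)\mapsto(x+r\omega,-\omega)$ give, respectively,
\begin{equation}\label{polar}
\int_{\Omega\setminus B_\eta(x)}J_\eps(x-y)\big(c(x)-c(y)\big)\dd y=\int_\eta^\infty\mathcal S_rc(x)\dd\pi_\eps(r),\qquad\int_\Omega\mathcal S_rc\;v\dd x=b_r(c,v)
\end{equation}
for almost all $x\in\Omega$ and all $v\in L^{p'}(\Omega)$.

We say that $c\in W^{2,p}(\Omega)$ satisfies the \emph{weak Neumann condition} if
\begin{equation}\label{N}
\int_\Omega\nabla c\cdot\nabla\varphi\dd x=-\int_\Omega\Delta c\;\varphi\dd x\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
Equivalently, $\Div(\chi\nabla c)=\chi\Delta c$ in $\mathcal D'(\R^n)$. If $\partial\Omega$ is Lipschitz, this means $\partial_\nn c=0$ on $\partial\Omega$.

We use \eqref{N} through Gauss' theorem on balls. If $V\in L^p(\R^n)^n$ and $\Div V\in L^p(\R^n)$, then
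\begin{equation}\label{gauss}
\frac nr\int_\Sp\omega\cdot V(x+r\omega)\dd\omega=\frac1{|B_r|}\int_{B_r(x)}\Div V\dd y\qquad\text{for almost all }x\in\R^n.
\end{equation}
Indeed, this holds for the mollifications of $V$, and both sides converge in $L^p(\R^n)$ by Minkowski's inequality.

\begin{lemma}\label{lem:strong}
Let $\Omega\subset\R^n$ be open, $1\le p<\infty$, and let $c\in W^{2,p}(\R^n)$ satisfy \eqref{N}. Then, for all $r>0$,
\[
\|\mathcal S_rc+\Delta c\|_{L^p(\Omega)}\le3n\,\Theta_c(r),\qquad\Theta_c(r):=\sup_{|z|\le r}\|\delta_zD^2c\|_{L^p(\R^n)}+\|D^2c\|_{L^p(\Gamma_r)}.
\]
\end{lemma}

\begin{proof}
Write $\partial_\omega^2c:=\omega\cdot D^2c\,\omega$. Taylor's formula about the point $x+r\omega$ reads
\begin{equation}\label{taylor}
\delta_{r\omega}c(x)=r\,\omega\cdot\nabla c(x+r\omega)-r^2\int_0^1t\,\partial_\omega^2c(x+tr\omega)\dd t.
\end{equation}
By density, it holds for $c\in W^{2,p}(\R^n)$ and almost all $(x,\omega)$. We insert it into the definition of $\mathcal S_r$ and apply \eqref{gauss} to $V=\chi\nabla c$. This gives the identity
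\[
\mathcal S_rc(x)=2n\int_\Sp\int_0^1t\,\chi(x+r\omega)\,\partial_\omega^2c(x+tr\omega)\dd t\dd\omega-\frac2{|B_r|}\int_{B_r(x)}\chi\,\Delta c\dd y.
\]
Since $2n\int_\Sp\int_0^1t\,\partial_\omega^2c(x)\dd t\dd\omega=\Delta c(x)$, we obtain $\mathcal S_rc+\Delta c=I_r^1-2I_r^2$ with
\begin{align*}
I_r^1(x)&:=2n\int_\Sp\int_0^1t\,\big[\chi(x+r\omega)\,\partial_\omega^2c(x+tr\omega)-\partial_\omega^2c(x)\big]\dd t\dd\omega,\\
I_r^2(x)&:=\frac1{|B_r|}\int_{B_r}\big[\chi(x+z)\,\Delta c(x+z)-\Delta c(x)\big]\dd z.
\end{align*}
Let $|z|,|z'|\le r$ and $g\in L^p(\R^n)$. As $\chi(\cdot+z')=1$ on $\Omega\setminus\Gamma_r$, we have
\[
\|\chi(\cdot+z')\,g(\cdot+z)-g\|_{L^p(\Omega)}\le\|\delta_zg\|_{L^p(\R^n)}+\|g\|_{L^p(\Gamma_r)}.
\]
We apply this to $g=\partial_\omega^2c$ and $g=\Delta c$, and use $|\omega\cdot A\omega|\le|A|$ and $|\operatorname{tr}A|\le\sqrt n|A|$ for matrices $A$. Minkowski's inequality yields $\|I_r^1\|_{L^p(\Omega)}\le n\Theta_c(r)$ and $\|I_r^2\|_{L^p(\Omega)}\le\sqrt n\,\Theta_c(r)$.
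\end{proof}

Tested with $H^1$-functions, the error decays at a definite rate without further derivatives of $c$.

\begin{lemma}\label{lem:weak}
Let $\Omega$ be a bounded Lipschitz domain and $c\in H^2(\Omega)$ with $\partial_\nn c=0$ on $\partial\Omega$. Then, for all $v\in H^1(\Omega)$ and $r>0$,
\[
|b_r(c,v)-a_0(c,v)|\le C\min\{r,1\}^\theta\|c\|_{H^2(\Omega)}\|\nabla v\|.
\]
\end{lemma}

\begin{proof}
Neither side changes if we add a constant to $v$. By Poincar\'e's inequality, extension and density, it suffices to prove the bound for $v\in C_c^\infty(\R^n)$ with $\|v\|_{H^1(\R^n)}$ in place of $\|\nabla v\|$. By \eqref{brbound}, we may assume $r\le1$.

Formula \eqref{taylor} gives $|b_r(c,v)-M_r|\le Cr\|D^2c\|_{L^2(\R^n)}\|\nabla v\|_{L^2(\R^n)}$, where
\[
M_r:=\int_\Omega\frac nr\int_\Sp\omega\cdot(\chi\nabla c)(x+r\omega)\,\big(v(x+r\omega)-v(x)\big)\dd\omega\dd x.
\]
We apply \eqref{gauss} to $\chi\nabla c$ and to $v\chi\nabla c$, whose divergence is $\chi(\nabla c\cdot\nabla v+v\Delta c)$. Then
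\[
M_r=\frac1{|B_r|}\int_\Omega\int_{B_r(x)}\chi\,\nabla c\cdot\nabla v\dd y\dd x+\frac1{|B_r|}\int_{B_r}\int_\Omega(\chi\Delta c)(x+z)\,\delta_zv(x)\dd x\dd z=:M_r^1+M_r^2.
\]

Ad $M_r^1$: Fubini's theorem gives $M_r^1=\int_\Omega(1-h_r)\nabla c\cdot\nabla v\dd y$. By Lemma \ref{lem:tang} with $V=\nabla c$, we get $|M_r^1-a_0(c,v)|\le Cr^\theta\|c\|_{H^2(\Omega)}\|\nabla v\|$.

Ad $M_r^2$: The Cauchy-Schwarz inequality gives $|M_r^2|\le r\|\Delta c\|\,\|\nabla v\|_{L^2(\R^n)}$.

Adding the three bounds proves the lemma.
\end{proof}

On convex domains, the error in the energy has a sign. This will give the lower bound in Section \ref{sec:CH}.

\begin{lemma}\label{lem:defect}
Let $\Omega$ be a bounded convex domain. There is $\kappa=\kappa(n)>0$ such that, for all $c\in H^1(\Omega)$ and $r>0$,
\[
a_0(c,c)-b_r(c,c)\ge\kappa\|\nabla c\|_{L^2(\Gamma_{r/4})}^2.
\]
\end{lemma}

\begin{proof}
By density we may assume $c\in C^1(\overline\Omega)$. If $x$ and $x+r\omega$ lie in $\Omega$, so does the segment between them, and $|\delta_{r\omega}c(x)|^2\le r^2\int_0^1|\omega\cdot\nabla c(x+tr\omega)|^2\dd t$. Substituting $y=x+tr\omega$, we find
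\[
a_0(c,c)-b_r(c,c)\ge n\int_\Omega\int_\Sp\int_0^1\big(1-\chi(y-tr\omega)\big)\,|\omega\cdot\nabla c(y)|^2\dd t\dd\omega\dd y.
\]
Let $y\in\Gamma_{r/4}$, let $y_0$ be a nearest boundary point and $\nu:=(y_0-y)/d(y)$. By convexity, $\Omega\subset\{x:(x-y_0)\cdot\nu<0\}$. Hence $y-tr\omega\notin\Omega$ whenever $t\ge\frac12$ and $\omega\cdot\nu\le-\frac12$. Finally, $\int_{\{\omega\cdot\nu\le-1/2\}}|\omega\cdot e|^2\dd\omega\ge\kappa|e|^2$ for all $e\in\R^n$.
\end{proof}

\section{Main Result}\label{sec:main}

Averaging over the radius, we now obtain the results for $\Le$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be any open set, $1\le p<\infty$ and $c\in W^{2,p}(\R^n)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $c$ satisfies the weak Neumann condition \eqref{N}.
\item[(ii)] The limit \eqref{defL} exists in $L^p(\Omega)$ for every $\eps>0$, and $\|\Le c+\Delta c\|_{L^p(\Omega)}\to0$ as $\eps\searrow0$.
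\end{enumerate}
In this case, with $\Theta_c$ as in Lemma \ref{lem:strong},
\begin{equation}\label{mainest}
\|\Le c+\Delta c\|_{L^p(\Omega)}\le3n\int_0^\infty\Theta_c(r)\dd\pi_\eps(r)\le9n\|D^2c\|_{L^p(\R^n)}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (i). Since $\Theta_c\le3\|D^2c\|_{L^p(\R^n)}$, Lemma \ref{lem:strong} shows that $\mathcal S_rc$ is bounded in $L^p(\Omega)$ uniformly in $r$. By \eqref{polar}, the limit \eqref{defL} exists and
\begin{equation}\label{average}
\Le c=\int_0^\infty\mathcal S_rc\dd\pi_\eps(r).
\end{equation}
As $\pi_\eps$ is a probability measure, Lemma \ref{lem:strong} gives \eqref{mainest}. Translations are continuous in $L^p(\R^n)$, and $\bigcap_{r>0}\Gamma_r=\emptyset$ because $\Omega$ is open. Hence $\Theta_c(0+)=0$, and (ii) follows.

Assume (ii) and let $\varphi\in C_c^\infty(\R^n)$. By \eqref{polar} and \eqref{brbound},
\[
\int_\Omega\Le c\;\varphi\dd x=\int_0^\infty b_r(c,\varphi)\dd\pi_\eps(r),
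\]
and the last integrand is bounded. As $r\searrow0$, we have $r^{-1}\delta_{r\omega}c\to\omega\cdot\nabla c$ in $L^p(\R^n)$, $r^{-1}\delta_{r\omega}\varphi\to\omega\cdot\nabla\varphi$ in $L^{p'}(\R^n)$, and $\chi(x+r\omega)\to1$ for all $x\in\Omega$. Thus $b_r(c,\varphi)\to\int_\Omega\nabla c\cdot\nabla\varphi\dd x$. Letting $\eps\searrow0$ gives \eqref{N}.
\end{proof}

\begin{corollary}\label{cor:lip}
Let $\partial\Omega$ be compact and Lipschitz, $1\le p<\infty$, and let $c\in W^{2,p}(\Omega)$ with $\partial_\nn c=0$ on $\partial\Omega$. Then $\Le c\to-\Delta c$ in $L^p(\Omega)$. If moreover $c\in W^{2+s,p}(\Omega)$ with $0<s\le1$, where $s=1$ or $sp\neq1$, then
\[
\|\Le c+\Delta c\|_{L^p(\Omega)}\le C\ell_\eps^{\min\{s,1/p\}}\|c\|_{W^{2+s,p}(\Omega)},\qquad C=C(\Omega,p,s).
\]
\end{corollary}

\begin{proof}
Extend $c$ to $\R^n$ and apply Theorem \ref{thm:main}. For the rate, combine \eqref{mainest} with Lemma \ref{lem:strip} for $w=D^2c$ and with \eqref{jensen}.
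\end{proof}

\begin{remark}
On general open sets, $W^{2,p}(\R^n)$ cannot be replaced by $W^{2,p}(\Omega)$. Let $\Omega=(-1,1)^n\setminus\{x_n=0\}$ and $c=\mathbf 1_{\{x_n>0\}}$. Then $\nabla c=0$ in $\Omega$, so \eqref{N} holds. But $b_r(c,c)\ge\kappa/r$ for small $r$. If $\Le c$ exists, it therefore satisfies $\int_\Omega\Le c\;c\dd x=a_\eps(c,c)\to\infty$.
\end{remark}

For $p=2$, the exponent $\frac12$ in Corollary \ref{cor:lip} cannot be raised, cf.\ \cite[Section 3]{AH}. In the dual of $X_\eps$, however, the error is smaller.

\begin{theorem}\label{thm:dual}
Let $\Omega$ be a bounded Lipschitz domain, $\theta$ as in \eqref{theta}, and $0<\ell_\eps\le\ell^*$. Let $c\in H^2(\Omega)$ with $\partial_\nn c=0$ on $\partial\Omega$. Then, for all $v\in X_\eps$, we have $(\Le c,v)=a_\eps(c,v)$ and
\[
|(\Le c+\Delta c,v)|\le C\ell_\eps^{\theta}\,\|c\|_{H^2(\Omega)}\,a_\eps(v,v)^{1/2},
\]
where $C$ depends only on $\Omega$.
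\end{theorem}

\begin{proof}
The identity follows from \eqref{average}, \eqref{polar} and \eqref{br}. With $w$ from Lemma \ref{lem:smooth}, we write
\[
(\Le c+\Delta c,v)=(\Le c+\Delta c,v-w)+\int_0^\infty\big(b_r(c,w)-a_0(c,w)\big)\dd\pi_\eps(r).
\]
By \eqref{mainest}, the first term is bounded by $C\|c\|_{H^2(\Omega)}\|v-w\|$. By Lemma \ref{lem:weak} and \eqref{jensen}, the second is bounded by $C\ell_\eps^\theta\|c\|_{H^2(\Omega)}\|\nabla w\|$. Now use \eqref{smooth} and $\ell_\eps\le\ell_\eps^\theta$.
\end{proof}

Finally, we show that radial symmetry is necessary, up to a linear change of variables. For the rest of this section only, let $0\le\rho\in L^1(\R^n)$ be even and non-zero, but not necessarily radial. Put $\rho_\eps:=\eps^{-n}\rho(\cdot/\eps)$ and $J(z):=\rho(z)|z|^{-2}$. As in \cite{AHK}, we consider the positive definite matrices $M:=\frac12\int J(z)\,z\otimes z\dd z$ and $A:=M^{1/2}$.

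\begin{proposition}\label{prop:rigid}
Let $\Omega$ be a bounded $C^\infty$-domain and $1\le p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] The function $z\mapsto J(Az)$ is radial, up to a null set.
\item[(ii)] $\Le c\to-\Div(M\nabla c)$ in $L^p(\Omega)$ for all $c\in C^\infty(\overline\Omega)$ with $M\nabla c\cdot\nn=0$ on $\partial\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
The substitution $x=A\tilde x$ replaces $\Omega$ by $A^{-1}\Omega$, $J$ by $(\det A)J(A\,\cdot)$ and $M$ by $\mathrm{Id}$. So we may assume $M=\mathrm{Id}$, which gives $\int\rho\dd z=2n$. Then (i) implies (ii) by Corollary \ref{cor:lip}.

Assume (ii), and extend $c$ to a function in $C_c^\infty(\R^n)$. We have $|\delta_zc-z\cdot\nabla c|\le C|z|^2$, and $\int_{|z|>\eta}zJ_\eps(z)\dd z=0$ because $J_\eps$ is even. Hence, uniformly in $x\in\Omega$,
\[
\eps\,(\Le c+\Delta c)(x)=\nabla c(x)\cdot\int_{\R^n}\big(1-\chi(x+\eps z)\big)\,zJ(z)\dd z+\mathcal O(\eps).
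\]
Let $x=y-\eps\tau\nn(y)$ with $y\in\partial\Omega$ and $\tau>0$ fixed. For small $\eps$, the integrand vanishes for $|z|<\tau$ and is dominated by $\rho/\tau$. Thus the right-hand side converges to $\nabla c(y)\cdot q(\nn(y),\tau)$, where
\[
q(\nu,\tau):=\int_{\{z\cdot\nu>\tau\}}zJ(z)\dd z
\]
is continuous on $\Sp\times(0,\infty)$. In the coordinates $(y,\tau)$, the volume element is $\eps(1+\mathcal O(\eps\tau))\dd\tau\dd\mathcal H^{n-1}(y)$. Fatou's lemma gives
\[
\int_{\partial\Omega}\int_0^\infty|\nabla c(y)\cdot q(\nn(y),\tau)|\dd\tau\dd\mathcal H^{n-1}(y)\le\liminf_{\eps\searrow0}\|\Le c+\Delta c\|_{L^1(\Omega)}=0.
\]
Every $\nu\in\Sp$ equals $\nn(y)$ for some $y\in\partial\Omega$. Given $e\perp\nu$, we choose $c$ equal to $e\cdot x$ on $\partial\Omega$ and constant along the normals near $\partial\Omega$. Then $\nabla c(y)=e$, and we conclude
\begin{equation}\label{cancel}
e\cdot q(\nu,\tau)=0\qquad\text{for all }\nu\in\Sp,\ e\perp\nu,\ \tau>0.
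\end{equation}
The function $\sigma(k):=\int J(z)(1-\cos(k\cdot z))\dd z$ is of class $C^2$, and $\Delta\sigma$ is the Fourier transform of $\rho$. For $\lambda>0$ and $e\perp\nu$, evenness and Fubini's theorem give
\[
e\cdot\nabla\sigma(\lambda\nu)=2\int_{\{z\cdot\nu>0\}}(e\cdot z)J(z)\sin(\lambda\nu\cdot z)\dd z=2\lambda\int_0^\infty\cos(\lambda\tau)\,e\cdot q(\nu,\tau)\dd\tau=0.
\]
So $\sigma$ is radial, and therefore $\Delta\sigma$ and $\rho$ are radial.
\end{proof}

\begin{remark}
The cancellation condition in \cite[(A2)]{AHK} requires $\int_{\R^{n-1}}J(AQ(z',z_n))z'\dd z'=0$ for all $z_n$ and all $Q\in\mathrm{SO}(n)$. Integrating over $z_n>\tau$ gives \eqref{cancel} for the transformed kernel, and hence (i). After the substitution $x=A\tilde x$, Theorem \ref{thm:main}, Corollary \ref{cor:lip} and Theorem \ref{thm:dual} therefore apply to all kernels satisfying that condition.
\end{remark}

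\section{Nonlocal-to-Local Convergence of the Cahn-Hilliard Equation}\label{sec:CH}

Throughout this section, $\Omega$ is a bounded domain which is of class $C^{1,1}$ or convex, $\theta$ is given by \eqref{theta}, and $f$ by \eqref{pot}. The index $\eps=0$ refers to the local problem. By \eqref{interp} and Young's inequality, there are $\ell^{**}\in(0,\ell^*]$ and $\Lambda>0$, depending only on $\Omega$ and $\alpha$, such that
\begin{equation}\label{ehrling}
(\alpha+1)\|v\|^2\le\tfrac12a_\eps(v,v)+\Lambda\|v\|_*^2\qquad\text{for all }v\in X_\eps\text{ with }v_\Omega=0
\end{equation}
whenever $\ell_\eps\le\ell^{**}$. Inequalities of this type go back to \cite{DRST}. From now on we assume $\ell_\eps\le\ell^{**}$.

\begin{definition}\label{def:sol}
Let $\eps\ge0$. A datum $c_{0,\eps}\in X_\eps$ is \emph{admissible} if $F(c_{0,\eps})\in L^1(\Omega)$ and its mean value $m$ lies in the interior of $\{F<\infty\}$. A \emph{weak solution} is a function $c\in L^\infty(0,T;X_\eps)$ with $c-m\in H^1(0,T;H_*)$ and $c(0)=c_{0,\eps}$ which has the following property. For almost every $t$, there are $\lambda\in\R$ and $\xi\in L^2(\Omega)$, with $\xi\in\partial F(c)$ almost everywhere, such that $\mu:=\lambda-\mathcal N\partial_tc$ satisfies
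\begin{equation}\label{weak}
(\mu,v)=a_\eps(c,v)+(\xi-\alpha c,v)\qquad\text{for all }v\in X_\eps.
\end{equation}
\end{definition}

The formula for $\mu$ is the weak form of $\partial_tc=\Delta\mu$, $\partial_\nn\mu=0$. Because our kernels are very general, we include the existence proof, which follows the standard subdifferential approach. It rests on two facts about proper, convex, lower semicontinuous functionals $\Phi,\Phi_1,\Phi_2$ on a Hilbert space $H$, see \cite[Chapters II and III]{Br}.
\begin{enumerate}
\item[(B1)] If $\Phi(u_0)<\infty$ and $\Lambda\ge0$, there is a unique $u\in H^1(0,T;H)$ with $u(0)=u_0$ and $\Lambda u-u'\in\partial\Phi(u)$ almost everywhere, and $\Phi(u)$ is bounded on $[0,T]$. If $\partial\Phi(u_0)\ne\emptyset$, then $u'\in L^\infty(0,T;H)$.
\item[(B2)] If $\Phi_1((I+\tau\partial\Phi_2)^{-1}w)\le\Phi_1(w)$ for all $w\in H$ and $\tau>0$, then $\partial(\Phi_1+\Phi_2)=\partial\Phi_1+\partial\Phi_2$.
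\end{enumerate}

\begin{lemma}\label{lem:exist}
For every admissible datum there is a unique weak solution. For $\eps=0$, it satisfies $c\in L^2(0,T;H^2(\Omega))$ and, for almost all $t$, $\partial_\nn c=0$ on $\partial\Omega$ and
\begin{equation}\label{H2}
\|\Delta c\|^2\le\|\partial_tc\|_*\|\nabla c\|+\alpha\|\nabla c\|^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} On $L^2(\Omega)$, let $\Phi_1(w):=\frac12a_\eps(w,w)$, with value $\infty$ outside $X_\eps$, and $\Phi_2(w):=\int_\Omega F(w)\dd x$. The set $\partial\Phi_2(w)$ consists of all $\xi\in L^2(\Omega)$ with $\xi\in\partial F(w)$ almost everywhere. Its resolvent acts by composition with a $1$-Lipschitz function, which does not increase $\Phi_1$. So (B2) applies. On $H_*$ we define
\[
\Phi(u):=\tfrac12\big[a_\eps(u,u)-\alpha\|u\|^2+\Lambda\|u\|_*^2\big]+\Phi_2(m+u)\quad\text{if }u\in X_\eps,\qquad\Phi(u):=\infty\quad\text{otherwise}.
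\]
By \eqref{ehrling}, the quadratic form in brackets is at least $\frac12a_\eps(u,u)+\|u\|^2$. By Jensen's inequality, $\Phi_2(m+u)\ge|\Omega|F(m)$. Hence $\Phi$ is convex, and its sublevel sets are bounded, closed and convex in $X_\eps$. They are therefore weakly compact, and thus closed in $H_*$.

Let $u$ be given by (B1) with $u_0=c_{0,\eps}-m$, and put $c:=m+u\in L^\infty(0,T;X_\eps)$. Fix $t$ with $\Lambda u-u'\in\partial\Phi(u)$, and let $k:=\alpha c-\mathcal Nu'$. Let $w\in X_\eps$ have mean $m$. We test the subgradient inequality with $u+s(w-c)$, use the convexity of $\Phi_2$, divide by $s$ and let $s\searrow0$. This gives
\[
a_\eps(c,w-c)+\Phi_2(w)-\Phi_2(c)\ge(k,w-c).
\]
Thus $c$ minimizes $\Psi:=\Phi_1+\Phi_2-(k,\cdot)$ among all functions of mean $m$. The convex function $s\mapsto\inf\{\Psi(w):w_\Omega=s\}$ is finite at $m$. Testing with constants shows that it is less than $\infty$ near $m$. So it has a subgradient $\lambda|\Omega|$ at $m$. This means $k+\lambda\in\partial(\Phi_1+\Phi_2)(c)$, and (B2) yields \eqref{weak}.

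\emph{Uniqueness.} Let $u$ be the difference of two solutions. Testing \eqref{weak} with $u$ and using the monotonicity of $\partial F$ and \eqref{ehrling}, we get $\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_*^2\le\Lambda\|u\|_*^2$. Hence $u=0$.

\emph{Regularity.} Let $\eps=0$. For almost all $t$, $c$ solves the Neumann problem for $-\Delta c=\mu+\alpha c-\xi\in L^2(\Omega)$. On $C^{1,1}$-domains and on convex domains, this implies $c\in H^2(\Omega)$, $\partial_\nn c=0$ and $\|c\|_{H^2(\Omega)}\le C(\|\Delta c\|+\|c\|)$, see \cite[Chapters 2 and 3]{Gr}.

The Yosida approximations $\beta_\tau$ of $\partial F$ are Lipschitz and non-decreasing, so $(-\Delta c,\beta_\tau(c))\ge0$. We have $|\beta_\tau(c)|\le|\xi|$, and $\beta_\tau(c)\to\xi$ as $\tau\searrow0$ wherever $\partial F(c)$ is a singleton. The remaining points lie in countably many level sets of $c$, on which $\Delta c=0$ almost everywhere. By dominated convergence,
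\begin{equation}\label{sign}
(-\Delta c,\xi)\ge0.
\end{equation}
It follows that $\|\Delta c\|^2\le(\nabla\mu+\alpha\nabla c,\nabla c)$. Since $\|\nabla\mu\|=\|\partial_tc\|_*$, this is \eqref{H2}, and $c\in L^2(0,T;H^2(\Omega))$ follows.
\end{proof}

\begin{theorem}\label{thm:CH}
Let $c_0\in H^1(\Omega)$ and $c_{0,\eps}\in X_\eps$ be admissible with the same mean value. Let $c$ and $c_\eps$ be the weak solutions of \eqref{CH} and \eqref{NLCH}, with selections $\xi$ and $\xi_\eps$. Then $u:=c_\eps-c$ satisfies
\begin{equation}\label{CHest}
\sup_{[0,T]}\|u\|_*^2+\int_0^T\Big(\|u\|^2+a_\eps(u,u)+(\xi_\eps-\xi,u)\Big)\dd t\le C\Big(\|c_{0,\eps}-c_0\|_*^2+\ell_\eps^{2\theta}\|c\|^2_{L^2(0,T;H^2(\Omega))}\Big),
\end{equation}
where $C$ depends only on $\Omega$, $\alpha$ and $T$, and all terms on the left are non-negative. In particular, if $\Omega$ is of class $C^{1,1}$ and $\|c_{0,\eps}-c_0\|_*=\mathcal O(\ell_\eps)$, then $c_\eps\to c$ in $L^\infty(0,T;H^1(\Omega)')\cap L^2(\Omega_T)$ at rate $\mathcal O(\ell_\eps)$.
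\end{theorem}

\begin{proof}
By Lemma \ref{lem:exist}, the equation $\mu=-\Delta c+\xi-\alpha c$ holds in $L^2(\Omega)$ for almost all $t$. We subtract it from \eqref{weak} for $c_\eps$ and use $a_\eps(c,v)=(\Le c,v)$. For all $v\in X_\eps$ with $v_\Omega=0$, this gives
\begin{equation}\label{diff}
(\partial_tu,v)_*+a_\eps(u,v)+(\xi_\eps-\xi,v)-\alpha(u,v)=-(\Le c+\Delta c,v).
\end{equation}
We choose $v=u$. The term $(\xi_\eps-\xi,u)$ is non-negative by monotonicity, and it is measurable in $t$ by \eqref{diff}. By Theorem \ref{thm:dual}, the right-hand side is at most $\frac14a_\eps(u,u)+C\ell_\eps^{2\theta}\|c\|_{H^2(\Omega)}^2$. With \eqref{ehrling}, we arrive at
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_*^2+\|u\|^2+\frac14a_\eps(u,u)+(\xi_\eps-\xi,u)\le\Lambda\|u\|_*^2+C\ell_\eps^{2\theta}\|c\|_{H^2(\Omega)}^2.
\]
Now \eqref{CHest} follows from Gronwall's lemma.
\end{proof}

Next, we show that no choice of the family \eqref{kernel} gives a rate better than $\ell_\eps$.

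\begin{theorem}\label{thm:lower}
In the setting of Theorem \ref{thm:CH}, let $\Omega$ be both convex and of class $C^{1,1}$, and let $\|c_{0,\eps}-c_0\|_*=\mathcal O(\ell_\eps)$. Assume that there is an interval $I=(t_1,t_2)\subset(0,T)$ such that
\begin{enumerate}
\item[(a)] on $I\times\Omega$, the solution $c$ takes its values in a compact interval $K$, and $F$ is of class $C^2$ near $K$;
\item[(b)] the trace of $\nabla c$ does not vanish almost everywhere on $I\times\partial\Omega$.
\end{enumerate}
Then there are $\kappa,C>0$ such that, for all sufficiently small $\eps>0$,
\[
\kappa\ell_\eps\le\|c_\eps-c\|_{L^2(\Omega_T)}\le C\ell_\eps,\qquad\kappa\ell_\eps\le\sup_{[0,T]}\|c_\eps-c\|_*\le C\ell_\eps.
\]
\end{theorem}

\begin{proof}
In this proof, constants may depend on $c$ and $F$. The left-hand side of \eqref{CHest} is $\mathcal O(\ell_\eps^2)$, which gives the upper bounds. Let $\phi(t):=(t-t_1)(t_2-t)$ and $v:=\phi\,(c-m)$. Inserting $v$ into \eqref{diff} and integrating over $I$, we obtain
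\begin{align*}
E_\eps&:=\int_I\phi\,\big(a_0(c,c)-a_\eps(c,c)\big)\dd t\\
&\phantom{:}=\int_I\Big((\partial_tu,v)_*+a_\eps(u,v)-\alpha(u,v)\Big)\dd t+\int_I(\xi_\eps-\xi,v)\dd t=:E_\eps^1+E_\eps^2.
\end{align*}

Ad $E_\eps^1$: We have $v\in H_0^1(I;H_*)$ and $a_\eps(u,v)=\phi\,(u,\Le c)$. Integration by parts in time, the bound $\|u\|_*\le C\|u\|$ and \eqref{mainest} give
\[
E_\eps^1=\int_I\Big(-(u,\partial_tv)_*+(u,\phi\,\Le c-\alpha v)\Big)\dd t\le C\|u\|_{L^2(\Omega_T)}.
\]

Ad $E_\eps^2$: Choose $\eta>0$ such that $F'$ is Lipschitz on the $2\eta$-neighborhood of $K$. Where $|u|\le\eta$, we have $|\xi_\eps-\xi|\le C|u|$. Elsewhere, monotonicity gives $|\xi_\eps-\xi|\le\eta^{-1}(\xi_\eps-\xi)u$. Since $v$ is bounded by (a), estimate \eqref{CHest} yields
\[
E_\eps^2\le C\|u\|_{L^2(\Omega_T)}+C\int_I(\xi_\eps-\xi,u)\dd t\le C\|u\|_{L^2(\Omega_T)}+C\ell_\eps^2.
\]

Ad $E_\eps$: Let $G(r):=\int_I\phi\,\|\nabla c\|_{L^2(\Gamma_r)}^2\dd t$. For $w\in H^1(\Omega)$, we have $r^{-1}\|w\|^2_{L^2(\Gamma_r)}\to\|w\|_{L^2(\partial\Omega)}^2$ as $r\searrow0$. This is clear for smooth $w$ and extends by density and Lemma \ref{lem:strip}. Hence (b) and Fatou's lemma give $\liminf_{r\searrow0}G(r)/r>0$. As $G$ is non-decreasing, $G(r/4)\ge\kappa\min\{r,1\}$ for all $r>0$. By Lemma \ref{lem:defect}, \eqref{br} and \eqref{jensen}, we conclude $E_\eps\ge\kappa\ell_\eps$ with a new $\kappa>0$.

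Together, these estimates give $\kappa\ell_\eps\le C\|u\|_{L^2(\Omega_T)}+C\ell_\eps^2$, which proves the first lower bound. Integrating \eqref{interp} in time and using \eqref{CHest}, we get
\[
\|u\|_{L^2(\Omega_T)}^2\le C\ell_\eps^3+C\ell_\eps\sup_{[0,T]}\|u\|_*.
\]
So the second lower bound follows from the first.
\end{proof}

Conditions (a) and (b) can be ensured by the initial datum alone.

\begin{corollary}\label{cor:lower}
Let $n\in\{2,3\}$ and let $\Omega$ be convex and of class $C^{1,1}$. Let $c_0\in H^3(\Omega)$ satisfy $\partial_\nn c_0=0$ and be non-constant on $\partial\Omega$, and let $F$ be of class $C^2$ near $c_0(\overline\Omega)$. Then the conclusion of Theorem \ref{thm:lower} holds for $c_{0,\eps}=c_0$ and every $T>0$.
\end{corollary}

\begin{proof}
Let $\Phi$ be the functional from the proof of Lemma \ref{lem:exist} for $\eps=0$, and let $u_0:=c_0-m$. The function $g:=-\Delta c_0+f'(c_0)+\Lambda\mathcal Nu_0$ lies in $H^1(\Omega)$. By convexity, $\Phi(w)-\Phi(u_0)\ge\langle w-u_0,g\rangle$ for all $w\in H_*$. Hence $\partial\Phi(u_0)\neq\emptyset$.

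By (B1) and \eqref{H2}, we have $c\in L^\infty(0,T;H^2(\Omega))$. Since $c\in C([0,T];H^1(\Omega)')$ and the embedding $H^2(\Omega)\hookrightarrow C(\overline\Omega)$ is compact, it follows that $c\in C([0,T]\times\overline\Omega)$. So (a) holds on a short interval $I=(0,t_2)$, on which $c(t)$ also remains non-constant on $\partial\Omega$. As $\partial\Omega$ is connected, the tangential gradient of $c(t)$ is non-zero in $L^2(\partial\Omega)$. This is (b).
\end{proof}

\begin{remark}
As in \cite{AH}, the argument carries over to the Allen-Cahn equations
\[
\partial_tc_\eps=-\Le c_\eps-f'(c_\eps)\qquad\text{and}\qquad\partial_tc=\Delta c-f'(c),\quad\partial_\nn c=0.
\]
Here, a weak solution is a function in $H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;X_\eps)$ which satisfies \eqref{weak} with $\mu=-\partial_tc$. By (B2) and by (B1) with $H=L^2(\Omega)$, $\Phi=\Phi_1+\Phi_2$ and $\Lambda=\alpha$, there is exactly one for each datum $c_{0,\eps}\in X_\eps$ with $F(c_{0,\eps})\in L^1(\Omega)$.
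\end{remark}

\begin{theorem}
Let $c_\eps$ and $c$ be the weak solutions of the nonlocal and the local Allen-Cahn equation for such data $c_{0,\eps}$ and $c_0$. Then $c\in L^2(0,T;H^2(\Omega))$ and
\[
\sup_{[0,T]}\|c_\eps-c\|\le C\Big(\|c_{0,\eps}-c_0\|+\ell_\eps^\theta\|c\|_{L^2(0,T;H^2(\Omega))}\Big),
\]
where $C$ depends only on $\Omega$, $\alpha$ and $T$.
\end{theorem}

\begin{proof}
As in Lemma \ref{lem:exist}, we have $c\in H^2(\Omega)$, $\partial_\nn c=0$ and \eqref{sign} for almost all $t$. Hence $\|\Delta c\|\le\|\alpha c-\partial_tc\|$, which gives the regularity. We test the difference of the two equations with $u:=c_\eps-c$. Monotonicity and Theorem \ref{thm:dual} yield
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2+a_\eps(u,u)\le\alpha\|u\|^2-(\Le c+\Delta c,u)\le\alpha\|u\|^2+a_\eps(u,u)+C\ell_\eps^{2\theta}\|c\|_{H^2(\Omega)}^2.
\]
Gronwall's lemma completes the proof.
\end{proof}

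\begin{thebibliography}{99}
\bibitem{AH} H. Abels, C. Hurm. \textit{Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its operator}. J. Differential Equations 402 (2024). arXiv:2307.02264.
\bibitem{AHK} H. Abels, C. Hurm, P. Knopf. \textit{Nonlocal-to-local $L^p$-convergence of convolution operators with singular, anisotropic kernels}. arXiv:2602.18183.
\bibitem{AT} H. Abels, Y. Terasawa. \textit{Existence and nonlocal-to-local convergence for singular, anisotropic nonlocal Cahn-Hilliard equations}. arXiv:2512.01545.
\bibitem{BF} B. Balzarotti, A. Fanizza. \textit{Nonlocal-to-local asymptotics of the Cahn-Hilliard equation with nonlocal Neumann boundary conditions}. arXiv:2612.16381.
\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu. \textit{Another look at Sobolev spaces}. In: Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439--455.
\bibitem{Br} H. Brezis. \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.
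\bibitem{CH} J.W. Cahn, J.E. Hilliard. \textit{Free energy of a nonuniform system. I. Interfacial free energy}. J. Chem. Phys. 28 (1958), 258--267.
\bibitem{DRST} E. Davoli, H. Ranetbauer, L. Scarpa, L. Trussardi. \textit{Degenerate nonlocal Cahn-Hilliard equations: well-posedness, regularity and local asymptotics}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 627--651.
\bibitem{DST1} E. Davoli, L. Scarpa, L. Trussardi. \textit{Nonlocal-to-local convergence of Cahn-Hilliard equations: Neumann boundary conditions and viscosity terms}. Arch. Ration. Mech. Anal. 239 (2021), 117--149.
\bibitem{DST2} E. Davoli, L. Scarpa, L. Trussardi. \textit{Local asymptotics for nonlocal convective Cahn-Hilliard equations with $W^{1,1}$ kernel and singular potential}. J. Differential Equations 289 (2021), 35--58.
\bibitem{DZ} M.C. Delfour, J.-P. Zol\'esio. \textit{Shapes and Geometries}. Second edition, SIAM, Philadelphia, 2011.
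\bibitem{GL} G. Giacomin, J.L. Lebowitz. \textit{Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits}. J. Stat. Phys. 87 (1997), 37--61.
\bibitem{Gr} P. Grisvard. \textit{Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.
\bibitem{HST} Z. Han, J. Scott, X. Tian. \textit{On optimal convergence rates for parametrized variational problems with applications to nonlocal models}. arXiv:2611.09011.
\bibitem{HKP} C. Hurm, P. Knopf, A. Poiatti. \textit{Nonlocal-to-local convergence rates for strong solutions to a Navier-Stokes-Cahn-Hilliard system with singular potential}. arXiv:2403.10947.
\bibitem{LSS} Z. Li, Z. Shi, J. Sun. \textit{Point integral method for solving Poisson-type equations on manifolds from point clouds with convergence guarantees}. arXiv:1409.2623.
\bibitem{MRST} S. Melchionna, H. Ranetbauer, L. Scarpa, L. Trussardi. \textit{From nonlocal to local Cahn-Hilliard equation}. Adv. Math. Sci. Appl. 28 (2019), 197--211.
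\bibitem{Ponce} A.C. Ponce. \textit{An estimate in the spirit of Poincar\'e's inequality}. J. Eur. Math. Soc. 6 (2004), 1--15; and \textit{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}. Calc. Var. Partial Differential Equations 19 (2004), 229--255.
\bibitem{SS} Z. Shi, J. Sun. \textit{Convergence of the point integral method for Poisson equation on point cloud}. arXiv:1403.2141.
\end{thebibliography}
\end{document}
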